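\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Large Frattini kernels rule out model companions]{A short proof that large Frattini kernels rule out model companions of Galois actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\lift}{Lift}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Zz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $\mathcal{K}_G$ be the kernel of the universal Frattini cover of the profinite completion of a group $G$. Beyarslan and Kowalski proved that if $G$ is finitely generated and $\mathcal{K}_G$ is not small, then the theory of fields with a $G$-action has no model companion. We give a short proof, based only on the Galois correspondence, the pigeonhole principle and {\L}o\'s's theorem. It uses none of the structure theory of existentially closed $G$-fields, and it works for all groups $G$. It also shows that the same conclusion holds for every group containing $G$.
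\end{abstract}

\maketitle

\section{Introduction}
This note gives a simpler proof of the main theorem of Beyarslan and Kowalski's paper \cite{BK3}. Let $G$ be a group and let $\mathcal{K}_G$ be the kernel of the universal Frattini cover of the profinite completion $\widehat{G}$. Their result \cite[Theorem 3.7]{BK3} states that the theory of $G$-fields has no model companion when $G$ is finitely generated and $\mathcal{K}_G$ is not small. The case of $G=\Zz\times \Zz$ is Hrushovski's theorem on two commuting automorphisms.

The proof in \cite{BK3}, which is the only earlier one known to us, has two parts.
\begin{enumerate}
\item For every existentially closed $G$-field $K$, the absolute Galois group $\gal(K)$ maps onto $\mathcal{K}_G$. This is quoted from the structure theory developed by Sj\"{o}gren \cite{Sjo} and in \cite[Section 2]{BK2}. There one shows that the field of invariants $K^G$ is pseudo algebraically closed, so that $\gal(K^G)$ is projective by a theorem of Ax; that the algebraic part of $K/K^G$ has Galois group $\widehat{G}$; and that $\gal(K^G)\to \widehat{G}$ is a Frattini cover. Finite generation is needed to make $K^G$ definable.

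\item If there were a model companion, then coding finite extensions by formulas and applying compactness would give models with arbitrarily large absolute Galois groups. But an argument with a presentation of $G$ shows that these groups have countable dense subgroups, which bounds their cardinality.
\end{enumerate}

We keep the idea of \cite{BK3} that the obstruction is an absolute Galois group which is not small, and we replace both parts.

For the first part, one suitable $G$-field is enough, so we put the Frattini cover into it from the start. We realize the cover as the Galois group of any field extension $L/C$, and we let $G$ act on the fixed field $F$ of $\mathcal{K}_G$. The Frattini property says that lifts of the elements of $G$ are dense in $\gal(L/C)$. It follows in a few lines that no $G$-field extending $F$ contains an element of $L\setminus F$ (Proposition \ref{frattini}). No model theory is involved here.

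For the second part, we write down the equation which violates existential closedness. If $\gal(K)$ is not small, then any finitely many of its elements fix a proper extension of $K$ of bounded degree. In an ultrapower, this produces a new algebraic element fixed by all of $\gal(K)$, and the action of $G$ extends automatically to the fixed field of $\gal(K)$ (Proposition \ref{ultra}).

Neither step puts any condition on $G$. So Theorem \ref{main} does without finite generation, a possibility left open in \cite[Remark 3.9(1)]{BK3}. Moreover, it is enough that $\mathcal{K}_H$ is not small for some subgroup $H$ of $G$ (Theorem \ref{subgroups}). For $H=\Zz\times \Zz$, the resulting statement is \cite[Conjecture 6.6]{BK2}. That conjecture was first proved by Yanagawa \cite{Yan}, who treated all Baumslag--Solitar subgroups by adapting Hrushovski's method.

Our ingredients have the following precedents. The link between Frattini covers and extensions of group actions comes from \cite{Sjo}, \cite[Lemma 3.7]{HK} and \cite[Proposition 2.11]{BK2}. The realization of profinite groups as Galois groups is due to Leptin \cite{Lep} and Waterhouse \cite{Wat}, and its finite version is used in \cite[Theorem 4]{Sjo}. Extending an action by lifting automorphisms and passing to a fixed field is the idea of \cite[Lemma 3.5]{BK3}. Our pigeonhole argument adapts the usual proof that finitely generated profinite groups are small. Finally, ultrapowers are a familiar way of refuting companionability, see e.g.\ \cite[Section 3]{BK4}.

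The first step is carried out in Section \ref{sec2}. Section \ref{sec3} contains the second step and the main theorem. In Section \ref{sec4}, which the main theorem does not need, we pass to subgroups and sum up.

\section{Frattini covers and $G$-fields}\label{sec2}
In this section, we fix the terminology and construct the $G$-field $F$. Throughout, $G$ is any group and $\iota:G\to \widehat{G}$ is the canonical map to its profinite completion. The image of $\iota$ is dense.

A \emph{Frattini cover} is a continuous epimorphism of profinite groups which is not surjective on any proper closed subgroup. Up to isomorphism, each profinite group has exactly one Frattini cover with projective domain, called the \emph{universal} one \cite[Proposition 22.6.1]{FrJa}. We write
$$\pi:\Gamma\longrightarrow \widehat{G},\qquad \mathcal{K}_G:=\ker(\pi)$$
for the universal Frattini cover of $\widehat{G}$ and its kernel. The projectivity of $\Gamma$ will play no role. A profinite group is \emph{small} if it has finitely many open normal subgroups of each index. Continuous quotients of small groups are small.

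A \emph{$G$-field} is a field on which $G$ acts by automorphisms, viewed in the language of rings with a function symbol for each $g\in G$. The theory of $G$-fields is inductive. Hence every $G$-field extends to an existentially closed (\emph{e.c.}) one, and a model companion, called $G$-TCF, exists exactly when the e.c.\ $G$-fields form an elementary class \cite[Sections 8.2 and 8.3]{Hod}.

For a field $K$, we put $\gal(K):=\gal(K^{\sep}/K)$, where $K^{\sep}$ is a separable closure. We call $K$ \emph{unbounded} if $\gal(K)$ is not small. Both steps of the proof use the following group.

\begin{definition}
Let $K$ be a $G$-field. A \emph{lift} of $g\in G$ is an automorphism of $K^{\sep}$ which acts on $K$ as $g$ does. We let $\lift(K)\leqslant \aut(K^{\sep})$ be the group of all lifts of all elements of $G$.
\end{definition}

Every $g\in G$ has a lift. The group $\gal(K)$ is normal in $\lift(K)$, and the lifts of a given $g$ form one of its cosets.

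The next result is classical \cite{Lep, Wat}. We recall Waterhouse's construction for completeness.

\begin{fact}\label{realize}
For any field $k$, there is a Galois extension $L/C$ such that $k\subseteq C$ and $\gal(L/C)\cong \Gamma$ as profinite groups.
\end{fact}
\begin{proof}
Let $X$ be the disjoint union of the sets $\Gamma/U$, where $U$ runs over the open normal subgroups. Regard $X$ as a set of indeterminates. Then $\Gamma$ acts on $L:=k(X)$ faithfully and with open stabilizers. The orbits are finite, so $L$ is Galois over $C:=L^{\Gamma}$. The map $\Gamma\to \gal(L/C)$ is injective and continuous. Its image is closed and has fixed field $C$, so the map is onto.
\end{proof}

We fix such an extension, identify $\Gamma$ with $\gal(L/C)$, and set
$$F:=L^{\mathcal{K}_G}.$$
Then $\gal(F/C)=\widehat{G}$ and $\pi$ is the restriction to $F$. We make $F$ a $G$-field via $\iota$.

\begin{prop}\label{frattini}
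For every $G$-field extension $F\subseteq K$, the group $\mathcal{K}_G$ is a continuous quotient of $\gal(K)$.
\end{prop}
\begin{proof}
Embed $L$ in $K^{\sep}$ over $F$. Restriction maps $\gal(K)$ onto $\gal(L/K\cap L)$, so it suffices to show that $K\cap L=F$. We take $a\in K\cap L$ and $\nu\in \mathcal{K}_G$, and we will show that $\nu(a)=a$.

A lift $\sigma$ of $g\in G$ fixes $C$ pointwise, so $\sigma|_L\in \Gamma$, and we have $\pi(\sigma|_L)=\iota(g)$. Thus $\pi$ maps the subgroup $\lift(K)|_L$ onto $\iota(G)$, and by compactness it maps the closure of this subgroup onto $\widehat{G}$. Since $\pi$ is a Frattini cover, $\lift(K)|_L$ is dense in $\Gamma$.

As $a$ is algebraic over $C$, its $G$-orbit in $K$ is finite. So $a$ is fixed by a normal subgroup $G_0$ of finite index in $G$. Let $q:\widehat{G}\to G/G_0$ be the projection. The set
$$\{\gamma\in \Gamma\ :\ \gamma(a)=\nu(a)\ \text{ and }\ q(\pi(\gamma))=1\}$$
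is open and contains $\nu$. By density, it contains $\sigma|_L$ for a lift $\sigma$ of some $g\in G$. Then $q(\iota(g))=1$, that is $g\in G_0$, and therefore
\[\nu(a)=\sigma(a)=g(a)=a.\qedhere\]
\end{proof}

\section{Ultrapowers of unbounded $G$-fields}\label{sec3}
In this section, we show that an unbounded $G$-field has an ultrapower which is not e.c., and we deduce the main theorem. We start with the pigeonhole argument.

\begin{lemma}\label{pigeon}
For any unbounded field $K$, there is an integer $d$ such that every finite set $S\subseteq \gal(K)$ fixes some $a_S\in K^{\sep}\setminus K$ of degree at most $d$ over $K$.
\end{lemma}
\begin{proof}
For some $n$, the group $\gal(K)$ has infinitely many open normal subgroups of index $n$. For each of them, choose a homomorphism $\gal(K)\to \sym(n)$ with that kernel. There are only finitely many maps $S\to \sym(n)$, so two of these homomorphisms, $\varphi\neq \psi$, agree on $S$. Then
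$$\{\sigma\in \gal(K)\ :\ \varphi(\sigma)=\psi(\sigma)\}$$
is a proper subgroup containing $S$. It contains $\ker(\varphi)\cap \ker(\psi)$, so it is open of index at most $d:=n^2$. Take for $a_S$ any element of its fixed field outside $K$.
\end{proof}

\begin{prop}\label{ultra}
Every unbounded $G$-field $K$ has an ultrapower which is not e.c.
\end{prop}
\begin{proof}
Let $I$ be the set of finite subsets of $\gal(K)$. The sets $\{S\in I: \sigma\in S\}$, for $\sigma\in \gal(K)$, have the finite intersection property, so they all belong to an ultrafilter $\mathcal{U}$ on $I$. Consider the ultrapowers
$$K^*:=K^I/\mathcal{U}\ \subseteq\ \Omega:=(K^{\sep})^I/\mathcal{U}.$$
The group $\lift(K)$ acts on the field $\Omega$ by $\sigma([x_S]):=[\sigma(x_S)]$. Let $M\subseteq \Omega$ be the fixed field of its normal subgroup $\gal(K)$. Then $M$ contains $K^*$ and is preserved by $\lift(K)$, and all lifts of a given $g\in G$ act on $M$ in the same way. This makes $M$ a $G$-field extension of $K^*$.

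Take the elements $a_S$ from Lemma \ref{pigeon} and put $a:=[a_S]\in \Omega$. Each $\sigma\in \gal(K)$ fixes $a_S$ whenever $\sigma\in S$, so $a\in M$ by the choice of $\mathcal{U}$. The minimal polynomials $f_S$ of the $a_S$ over $K$ have degree at most $d$, so they define a polynomial $f:=[f_S]$ over $K^*$, and $f(a)=0$. No $f_S$ has a root in $K$, so by {\L}o\'s's theorem $f$ has no root in $K^*$. Hence $K^*$ is not existentially closed in $M$.
\end{proof}

We now obtain \cite[Theorem 3.7]{BK3}, for all groups.

\begin{theorem}\label{main}
If $G$ is any group for which $\mathcal{K}_G$ is not small, then the theory of $G$-fields has no model companion.
\end{theorem}
\begin{proof}
Extend $F$ to an e.c.\ $G$-field $K$. By Proposition \ref{frattini}, $K$ is unbounded. By Proposition \ref{ultra}, some ultrapower of $K$ is not e.c. So the e.c.\ $G$-fields do not form an elementary class.
\end{proof}

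\begin{remark}
The field $k$ in Fact \ref{realize} is arbitrary. Therefore, Theorem \ref{main} also holds for the theory of $G$-fields of any fixed characteristic.
\end{remark}

\section{Subgroups and summary}\label{sec4}
In this section, we record a by-product of the proof and compare the two approaches.

\subsection{Subgroups}
Proposition \ref{frattini} applies to all extensions of $F$, whether they are e.c.\ or not. So we can use it for one group and Proposition \ref{ultra} for a bigger one. To pass between the two groups, we use the tensor induction from the proof of \cite[Proposition 2.2]{BK2}, which is credited there to Hrushovski.

\begin{theorem}\label{subgroups}
If $G$ has a subgroup $H$ for which $\mathcal{K}_H$ is not small, then the theory of $G$-fields has no model companion.
\end{theorem}
\begin{proof}
Let $F$ be the $H$-field constructed as in Section \ref{sec2}, with $k$ algebraically closed. Choose a set $T$ of representatives of the left cosets of $H$ in $G$, with $1\in T$. Let $R$ be the tensor product over $k$ of copies of $F$ indexed by $T$, with the embeddings $j_t:F\to R$. Since $k$ is algebraically closed, $R$ is a domain. The rule
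$$g(j_t(x)):=j_{t'}(h(x)),\qquad \text{where } gt=t'h,\ \ t'\in T,\ \ h\in H,$$
defines a $k$-algebra endomorphism of $R$ for each $g\in G$. This is an action of $G$, because $gt=t'h$ and $g't'=t''h'$ imply $g'gt=t''h'h$. The map $j_1$ is $H$-equivariant.

Extend the fraction field of $R$ to an e.c.\ $G$-field $K$. Via $j_1$, it is an $H$-field extension of $F$, so it is unbounded by Proposition \ref{frattini} applied to $H$. By Proposition \ref{ultra} applied to $G$, it has an ultrapower which is not e.c.
\end{proof}

\begin{cor}
Suppose that $G$-$\mathrm{TCF}$ exists. Then every infinite, finitely generated subgroup of $G$ which is nilpotent or virtually free is free. In particular, $G$ contains neither $\Zz\times \Zz$ nor $\Zz\times (\Zz/p\Zz)$ for a prime $p$.
\end{cor}
\begin{proof}
Let $H$ be infinite, finitely generated and not free. Then $\mathcal{K}_H$ is not small if $H$ is nilpotent \cite[Theorem 4.2]{BK3} or virtually free \cite[Theorem 4.6]{BK1}. Now apply Theorem \ref{subgroups}.
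\end{proof}

\subsection{Summary}
The whole proof of Theorem \ref{main} consists of Fact \ref{realize}, Proposition \ref{frattini}, Lemma \ref{pigeon} and Proposition \ref{ultra}. It quotes no earlier result on $G$-fields.
\begin{enumerate}
\item Section \ref{sec2} takes the place of \cite[Theorem 2.4]{BK3}, and hence of Proposition 2.4, Lemma 2.7, Proposition 2.11 and Corollaries 2.13 and 2.14 of \cite{BK2}. Pseudo algebraically closed fields, Ax's theorem, and the recognition of $\widehat{G}$ from its finite quotients are no longer needed.

\item Section \ref{sec3} takes the place of Lemmas 3.1 and 3.5 of \cite{BK3} and of the Claim in the proof of \cite[Theorem 3.7]{BK3}. It needs no formulas comparing finite extensions, no presentation of $G$ and no cardinality estimates.
\end{enumerate}
The longer route does give additional information: for finitely generated $G$, it determines $\gal(K^G)$ for every e.c.\ $G$-field $K$. We do not recover this description, which the theorem on model companions does not require.

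\begin{thebibliography}{99}

\bibitem{BK1} \"{O}. Beyarslan and P. Kowalski, \emph{Model theory of fields with virtually free group actions}, Proc. London Math. Soc. \textbf{118} (2019), 221--256.

\bibitem{BK2} \"{O}. Beyarslan and P. Kowalski, \emph{Model theory of Galois actions of torsion Abelian groups}, J. Inst. Math. Jussieu \textbf{22} (2023), 2943--2985.

\bibitem{BK3} \"{O}. Beyarslan and P. Kowalski, \emph{Galois actions of finitely generated groups rarely have model companions}, Bull. London Math. Soc. \textbf{56} (2024); arXiv:2210.00800.

\bibitem{BK4} \"{O}. Beyarslan and P. Kowalski, \emph{PAC fields and difference fields with generic automorphisms}, preprint (2026), arXiv:2609.40251.

\bibitem{FrJa} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem{Hod} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{HK} D. M. Hoffmann and P. Kowalski, \emph{Existentially closed fields with finite group actions}, J. Math. Log. \textbf{18} (2018); arXiv:1604.03581.

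\bibitem{Lep} H. Leptin, \emph{Ein Darstellungssatz f\"{u}r kompakte, total unzusammenh\"{a}ngende Gruppen}, Arch. Math. \textbf{6} (1955), 371--373.

\bibitem{Sjo} N. Sj\"{o}gren, \emph{The model theory of fields with a group action}, Research Reports in Mathematics, Stockholm University, 2005.

\bibitem{Wat} W. C. Waterhouse, \emph{Profinite groups are Galois groups}, Proc. Amer. Math. Soc. \textbf{42} (1974), 639--640.

\bibitem{Yan} M. Yanagawa, \emph{Baumslag--Solitar subgroups obstruct model companions for fields with group actions}, preprint (2026), arXiv:2609.01996.

\end{thebibliography}

\end{document}
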